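\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xm}{\widehat{X}}

\begin{document}

\title{A Necessary and Sufficient Condition for Beneficial Mutations to Accumulate as a Poisson Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Moran population of size $N$ in which every individual gains mutations at rate $\mu_N$ and every mutation multiplies fitness by $1+s_N$. Udomchatpitak and Schweinsberg proved that selective sweeps converge to a Poisson process if $\mu_N \ll 1/(N\log N)$ and $N^{-\eta} \ll s_N \ll 1$ for some $\eta<1$. For arbitrary positive sequences $\mu_N$ and $s_N$, we show that the mean number of mutations converges to a Poisson process on some time scale if and only if
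$N\mu_N(1+\log(1+Ns_N)/(1+s_N)) \to 0$.
Assuming only that $N\mu_N \to 0$, we show that the times between sweeps are asymptotically independent, each being an exponential time plus a delay of $\log(1+Ns_N)/s_N$. We also locate the thresholds that govern how many types occur between two sweeps.
\end{abstract}

{\small MSC: Primary 92D15; Secondary 60J27, 60J80, 92D25}

\section{Introduction}

When beneficial mutations are rare, adaptation is commonly described as a sequence of instantaneous substitutions occurring at a constant rate. The aim of this paper is to find exactly when this description is correct in the following model. There are $N$ individuals, none of which initially carries a mutation. Mutations hit each individual at rate $\mu_N>0$. An individual carrying $k$ mutations is said to have type $k$, and its fitness is $(1+s_N)^k$, where $s_N>0$. Individuals die at rate one. At each death, a parent is sampled from all $N$ individuals with probabilities proportional to their fitnesses, and an offspring of the parent's type fills the vacancy.

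Two quantities govern the behavior of the model:
\begin{equation*}
p_N = \frac{s_N}{(1+s_N)(1-(1+s_N)^{-N})}, \qquad \ell_N = \frac{\log(1+Ns_N)}{s_N}.
\end{equation*}
The first is the fixation probability of an isolated mutation, so successful mutations should arrive at rate $N\mu_Np_N$. The second is roughly the time that a successful mutation needs to become common. For example, if $s_N$ is small and $Ns_N$ is large, its family quickly reaches a size of order $1/s_N$ and then grows exponentially at rate $s_N$. Until the family is common, most new mutations fall on the old type and do not advance the population. One therefore expects a Poisson limit only if $\ell_N$ is negligible compared with $1/(N\mu_Np_N)$.

Write $x_N \ll y_N$ if $x_N/y_N \to 0$, and $x_N\sim y_N$ if $x_N/y_N\to1$. Udomchatpitak and Schweinsberg \cite{us25} proved Poisson convergence under the assumptions
\begin{equation}\label{old}
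\mu_N \ll \frac{1}{N\log N}, \qquad N^{-\eta} \ll s_N \ll 1 \quad \text{for some } \eta\in(0,1).
\end{equation}
Our main result makes no assumption on either sequence. Denote by $X_{k,N}(t)$ the number of individuals of type $k$ at time $t$, and put $Y_{k,N}(t) = \sum_{j\ge k}X_{j,N}(t)$. The mean type and the median type are
\begin{equation*}
\Xb_N(t) = \frac1N\sum_{k\ge0}kX_{k,N}(t), \qquad \Xm_N(t) = \max\{k: Y_{k,N}(t)>N/2\}.
\end{equation*}

\begin{theorem}\label{mainth}
For arbitrary positive sequences $(\mu_N)$ and $(s_N)$, the following are equivalent.
\begin{enumerate}
\item We have
\begin{equation}\label{cond}
\lim_{N\to\infty}N\mu_N\left(1+\frac{\log(1+Ns_N)}{1+s_N}\right) = 0.
\end{equation}
\item For some positive sequence $(a_N)$, the processes $(\Xb_N(a_Nt),t\ge0)$ converge in finite-dimensional distributions to a Poisson process of rate one.
\item For some positive sequence $(a_N)$, the same is true of $(\Xm_N(a_Nt),t\ge0)$.
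\end{enumerate}
In this case, the sequences for which statement 2 or 3 holds are exactly those with $a_N\sim1/(N\mu_Np_N)$.
\end{theorem}

For bounded $s_N$, condition \eqref{cond} reads $\mu_N\ll1/(N\log(2+Ns_N))$. Its sufficiency comes from the next theorem, which also describes what happens beyond the Poisson regime. Let
\begin{equation*}
T_{k,N} = \inf\big\{t\ge0: Y_{k,N}(t)\ge\big(1-\sqrt{N\mu_N}\big)N\big\}, \qquad R_{k,N}(t) = \frac1N\sum_{j\ge0}|j-k|X_{j,N}(t).
\end{equation*}
Thus $T_{k,N}$ is the time of the $k$th sweep, and $R_{k,N}$ measures how far the population is from consisting only of type $k$. Throughout, $\xi_1,\xi_2,\dots$ are independent exponential random variables of mean one.

\begin{theorem}\label{renewal}
Suppose $N\mu_N\to0$, and let $(s_N)$ be any positive sequence. For every fixed $K$,
\begin{equation}\label{times}
\big(N\mu_Np_N(T_{k,N}-T_{k-1,N}-\ell_N)\big)_{k=1}^K \Rightarrow (\xi_k)_{k=1}^K.
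\end{equation}
For every $k\ge0$ and every deterministic sequence of times $(t_N)$,
\begin{equation}\label{conc}
R_{k,N}(t_N)\one_{\{T_{k,N}\le t_N<T_{k+1,N}\}} \to_p 0.
\end{equation}
If also $Ns_N\to\infty$, then for every $k\geq 0$ and $c>0$,
\begin{equation}\label{unif}
\sup\Big\{R_{k,N}(t): T_{k,N}\le t\le T_{k+1,N}-\frac{c}{N\mu_Np_N}\Big\}\to_p0,
\end{equation}
where an empty supremum is zero.
\end{theorem}

\begin{corollary}\label{cor}
Suppose $N\mu_N\to0$ and $N\mu_N\log(1+Ns_N)/(1+s_N)\to\lambda\in[0,\infty]$. If $\lambda<\infty$, then $(\Xb_N(t/(N\mu_Np_N)),t\ge0)$ converges in finite-dimensional distributions to the renewal counting process with interarrival times $\lambda+\xi_1,\lambda+\xi_2,\dots$. If $\lambda=\infty$, then $\Xb_N(\ell_Nt)\to_p\lfloor t\rfloor$ for every noninteger $t>0$. Both statements also hold for $\Xm_N$.
\end{corollary}

The theorem in \cite{us25} is phrased in terms of the times at which types become established, and it includes a bound on the number of types present. We obtain statements of this form for all $1/N\ll s_N\ll1$.

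\begin{theorem}\label{widthth}
Suppose $1/N\ll s_N\ll1$ and $N\mu_N\log(Ns_N)\to0$. Let $1/s_N\ll b_N\le N/4$, and let $\tau_{k,N}=\inf\{t\geq 0:X_{k,N}(t)>b_N\}$. For every fixed $K$,
\begin{equation}\label{est}
\big(N\mu_Ns_N(\tau_{k,N}-\tau_{k-1,N})\big)_{k=1}^K\Rightarrow(\xi_k)_{k=1}^K.
\end{equation}
Moreover, for all fixed integers $k\ge0$ and $\Delta\ge1$, with $I_{k,N}=[\tau_{k,N}+4\ell_N,\tau_{k+1,N})$,
\begin{equation}\label{fast}
\lim_{N\to\infty}P\big(X_{k,N}(t)\ge N-2b_N\text{ for all }t\in I_{k,N}\big)=1
\end{equation}
and
\begin{equation}\label{width}
\lim_{N\to\infty}P\bigg(\sum_{j=k}^{k+\Delta}X_{j,N}(t)=N\text{ for all }t\in I_{k,N}\bigg)=
\begin{cases}
1&\text{if }\mu_N^{1-2^{-\Delta}}\ll\sqrt{s_N/b_N},\\
0&\text{if }\mu_N^{1-2^{-\Delta}}\gg s_N.
\end{cases}
\end{equation}
\end{theorem}

Because $b_Ns_N$ may tend to infinity arbitrarily slowly, the two cases in \eqref{width} meet where $\mu_N^{1-2^{-\Delta}}$ is of order $s_N$. Under \eqref{old}, the choice $b_N=(\log N)/s_N$ recovers Theorem 1.1 of \cite{us25}, and improves the value $\Delta=\lfloor1/(1-\eta)\rfloor+1$ obtained there to
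\begin{equation*}
\Delta=\left\lceil\log_2\frac1{1-\eta}\right\rceil.
\end{equation*}
Indeed, for this $\Delta$ we have $1-2^{-\Delta}\ge\eta\vee\frac12$, so $\mu_N^{1-2^{-\Delta}}\ll N^{-\eta}(\log N)^{-1/2}\ll\sqrt{s_N/b_N}$. The example $\mu_N=1/(N(\log N)^2)$, $s_N=N^{-\eta}\log N$ shows that no smaller positive integer works.

Poisson limits for rare mutations go back, in related models, to Champagnat \cite{c06} and to Gonz\'alez Casanova, Kurt, Wakolbinger, and Yuan \cite{gkwy16}, whose assumptions keep different mutations from overlapping. The regime in which $N\mu_N$ is of order $1/\log N$ is associated with Gerrish and Lenski \cite{gl98}. Hermann, Gonz\'alez Casanova, Soares dos Santos, T\'obi\'as, and Wakolbinger \cite{hgstw} found its scaling limit in a Moran model with random fitness effects that do not depend on $N$. When the effects are all equal, their limiting fitness process is a renewal process of the kind in Corollary~\ref{cor}. The role of $\log(Ns_N)/s_N$ in the length of a sweep is discussed in \cite{b98,bgpw19}. Boenkost, Hermann, T\'obi\'as, and Wakolbinger \cite{bhtw26} proved a limit theorem for a single sweep with $s_N\gg N^{-\eta}$, as a step towards extending \cite{hgstw} to moderate selection. Corollary~\ref{cor} gives such an extension for the mean type in the present model, but we do not treat random effects. For faster mutation rates, see \cite{df07,dm11,s17}. When $N\mu_N$ does not tend to zero, we prove only that the limit cannot be Poisson.

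Our proofs use products over all individuals in the population as test functions, which lets us control infinitely many types at once. The simplest such product is a multitype version of the gambler's ruin martingale, and is similar in spirit to the fitness flux identity of Mustonen and L\"assig \cite{ml10}. From \cite{us25} we borrow the induction in which types are relabeled after each sweep, and the use of random clocks to compare the population with branching processes. The exponent $1-2^{-\Delta}$ comes from work on the neutral model \cite{dss09,s08}. Section \ref{rates} contains the basic estimates. Theorem \ref{renewal} and Corollary \ref{cor} are proved in Sections \ref{induction} and \ref{onesweep}, Theorem~\ref{widthth} in Section~\ref{between}, and Theorem \ref{mainth} in Section \ref{necessity}.

\section{Transition rates and test functions}\label{rates}

From now on the subscript $N$ is usually dropped. We say that an event holds with high probability if its probability tends to one. All results remain valid, with the same proofs, when $N\to\infty$ along a subsequence. Set
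\begin{equation*}
r=1+s,\qquad\rho=\frac sr,\qquad\theta=N\mu,\qquad\delta=\sqrt\theta,\qquad h(y)=\frac{1-r^{-y}}{1-r^{-N}}.
\end{equation*}
Since $p=\rho+\rho/(r^N-1)$ and $r^N-1\ge Ns$, we have
\begin{equation}\label{pbounds}
\rho\le p\le\rho+\frac1N,\qquad pr\Big(\frac1s\wedge N\Big)\le2.
\end{equation}
As $\ell\le N$, it follows that $0\le\theta p\ell-\theta\rho\ell\le\theta$. In particular, \eqref{cond} holds if and only if $\theta\to0$ and $\theta p\ell\to0$. The function $h$ is increasing and concave, with $h(y+1)-h(y)=pr^{-y}$ and $h(N)=1$. Therefore $y/N\le h(y)\le py$ for $y=0,1,\dots,N$.

In this section the initial state is arbitrary, and types may be negative integers. Let $S=\sum_jr^jX_j$. An individual of type $i$ is replaced by one of type $j$ at total rate $X_iX_jr^j/S$, and mutates at total rate $\mu X_i$. These rates do not change when the same integer is added to all types. We say that a process $Z$ has drift $\alpha$ if $Z(t)-\int_0^t\alpha(v)\,dv$ is a local martingale. We apply optional stopping only to bounded processes, or to nonnegative processes whose drift is bounded above, so it is always justified by localization and Fatou's lemma.

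\begin{lemma}\label{product}
Let $q_j=1-u_j$ be positive numbers, and define
\begin{equation*}
\Psi=\prod_jq_j^{X_j},\qquad D=\sum_j\frac{u_j}{q_j}X_j,\qquad G=\sum_jr^ju_jX_j,\qquad H=\sum_ju_jX_j.
\end{equation*}
The drift of $\Psi$ is
\begin{equation}\label{gen}
\Psi\bigg(D-\frac{(N+D)G}{S}-\mu\sum_j\frac{u_{j+1}-u_j}{q_j}X_j\bigg).
\end{equation}
If $u_j\in[0,1)$ for all $j$, then
\begin{equation}\label{coins}
\Psi D\le1-\Psi,\qquad\Psi DH\le2(1-\Psi).
\end{equation}
\end{lemma}

\begin{proof}
Replacements contribute $\Psi$ times
\begin{equation}\label{repl}
\sum_{i,j}\frac{X_iX_jr^j}{S}\Big(\frac{q_j}{q_i}-1\Big)=\frac1S\bigg(\sum_i\frac{X_i}{q_i}\bigg)\bigg(\sum_jr^jq_jX_j\bigg)-N=\frac{(N+D)(S-G)}S-N,
\end{equation}
and mutations contribute the last term in \eqref{gen}. Now mark the individuals independently, with probability $u_j$ for type $j$, and let $\pi_n$ be the probability of exactly $n$ marks. Then $\Psi=\pi_0$ and $\Psi D=\pi_1$. Expanding $DH$ as a sum over ordered pairs of individuals, and separating the diagonal, gives $\Psi DH\le\pi_1+2\pi_2$.
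\end{proof}

When $q_j=r^{-j}$, the expression \eqref{repl} vanishes. Consequently,
\begin{equation}\label{exact}
r^{-N\Xb(t)}e^{\theta\rho t}\text{ is a martingale, and }r^{-N\Xb(t)}\text{ is a supermartingale}.
\end{equation}

We next consider the processes $Y_k$. For $0\le y\le N$, let
\begin{equation*}
\psi(y)=\frac{ry}{N+sy}\ge\frac yN,\qquad g(y)=y(1-\psi(y))=\frac{y(N-y)}{N+sy}.
\end{equation*}
A parent has type at least $k$ with probability at least $\psi(Y_k)$. Hence $Y_k$ jumps up at rate at least $rg(Y_k)+\mu X_{k-1}$, and down at rate at most $g(Y_k)$. Writing $\nabla f(y)=f(y+1)-f(y)$, we see that for nondecreasing $f$, the drift of $f(Y_k)$ is at least
\begin{equation}\label{bd}
g(Y_k)\big(r\nabla f(Y_k)-\nabla f(Y_k-1)\big)+\mu X_{k-1}\nabla f(Y_k).
\end{equation}
For nonincreasing $f$, the same expression is an upper bound.

\begin{lemma}\label{tail}
The following hold for every $k$ and every initial state.
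\begin{enumerate}
\item The processes $N-Y_k$ and $r^{-Y_k}$ are supermartingales. In particular, for $z>0$, the probability that $N-Y_k$ ever reaches $z$ is at most $(N-Y_k(0))/z$, and the probability that $Y_k$ ever falls to $Y_k(0)-z$ or below is at most $r^{-z}$.
\item For $1\le z\le N-1$, the expected total time that $Y_k$ spends at $z$ is at most
\begin{equation*}
\frac{s^{-1}\wedge(N-z)}{g(z)}=\Big(\frac1s\wedge(N-z)\Big)\Big(\frac1z+\frac r{N-z}\Big).
\end{equation*}
\item We have
\begin{equation}\label{occ}
\theta p\,E\int_0^{T_k}\frac{Y_k(t)}N\,dt\le\theta p\,E\int_0^{T_k}\psi(Y_k(t))\,dt\le2\delta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{bd} and the maximal inequality. For part 2, take $f(0)=0$ and $\nabla f(y)=r^{z-y-1}\one_{\{y\ge z\}}$. The drift of $f(Y_k)$ is at least $g(z)\one_{\{Y_k=z\}}$, while $f(N)\le s^{-1}\wedge(N-z)$. Finally, $\psi(z)/g(z)=r/(N-z)\le r/(\delta N)$ for $1\le z<(1-\delta)N$. Summing over these $z$ and using \eqref{pbounds} bounds the second expectation in \eqref{occ} by $2/(p\delta)$.
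\end{proof}

\section{Reduction to a single sweep}\label{induction}

In this section and the next, we assume that $\theta\to0$. The population need not consist of one type at the end of a sweep, so we allow a more general initial state, which may include negative types. Let
\begin{equation*}
M=\sum_{j\ge1}jX_j,\qquad W_k=\sum_{j\ge k+2}(j-k)X_j,\qquad W=W_0.
\end{equation*}

\begin{lemma}\label{mainlem}
Consider deterministic initial states such that $Y_0(0)\ge(1-\delta)N$ and $h(M(0))\to0$. Then the following hold.
\begin{enumerate}
\item We have $\sup_{t\le T_1}h(W(t))\to_p0$.
\item We have $\theta p(T_1-\ell)\Rightarrow\xi_1$.
\end{enumerate}
\end{lemma}

We prove this lemma in Section \ref{onesweep}, after deducing its consequences here.

\begin{proof}[Proof of Theorem \ref{renewal}]
Each $T_k$ is almost surely finite, since the lowest type never decreases, and in each unit of time there is a fixed positive probability that everyone mutates and nobody dies. Lemma \ref{mainlem} applies to every admissible sequence of initial states. Thus, for any $\eps_N\to0$, its conclusions hold uniformly over states with $Y_0\ge(1-\delta)N$ and $h(M)\le\eps_N$.

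Suppose that $h(\sum_{j>k}(j-k)X_j(T_k))\to_p0$, as is trivially true for $k=0$. Then this quantity is at most $\eps_N$ with high probability for some $\eps_N\to0$. Subtract $k$ from all types and apply the strong Markov property at $T_k$. We find that the conditional law of $\theta p(T_{k+1}-T_k-\ell)$, given the history up to $T_k$, converges in probability to the law of $\xi_1$, and that
\begin{equation}\label{Wk}
\sup_{T_k\le t\le T_{k+1}}h(W_k(t))\to_p0.
\end{equation}
Since $\sum_{j>k+1}(j-k-1)X_j\le W_k$, the supposition also holds for $k+1$. Induction gives \eqref{times}, as well as \eqref{Wk} for all $k$.

Next, $NR_k\le k(N-Y_k)+Y_{k+1}+W_k$. By part 1 of Lemma \ref{tail}, with high probability $N-Y_k\le\sqrt\delta N$ at all times after $T_k$. Also, $W_k/N\le h(W_k)$ whenever $h(W_k)\le1$. Therefore,
\begin{equation}\label{Rk}
\sup_{T_k\le t\le T_{k+1}}\big(R_k(t)-Y_{k+1}(t)/N\big)^+\to_p0.
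\end{equation}
Fix $\eps\in(0,1)$, and let $L$ be the amount of time before $T_{k+1}$ during which $Y_{k+1}>\eps N/2$. By \eqref{occ}, we have $\theta pL\to_p0$. If $Y_{k+1}(t_N)\ge\eps N$, then part 1 of Lemma \ref{tail} shows that $Y_{k+1}$ stays above $\eps N/2$ forever with conditional probability at least $\eps/2$. Hence
\begin{equation*}
\frac\eps2P\big(t_N<T_{k+1},\,Y_{k+1}(t_N)\ge\eps N\big)\le P(0<T_{k+1}-t_N\le L).
\end{equation*}
The right-hand side tends to zero because $\theta p(T_{k+1}-(k+1)\ell)$ has a continuous limit law. With \eqref{Rk}, this proves \eqref{conc}. If $Ns\to\infty$, then after first reaching $\eps N$, the process $Y_{k+1}$ stays above $\eps N/2$ with probability at least $1-r^{-\eps N/2}\to1$. On this event $Y_{k+1}(t)<\eps N$ for all $t<T_{k+1}-L$, and \eqref{unif} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{pbounds}, we have $\theta p\ell\to\lambda$. If $\lambda<\infty$, then $(\theta pT_k)_{k\le K}$ converges to $(k\lambda+\xi_1+\dots+\xi_k)_{k\le K}$. If $\lambda=\infty$, then $T_k/\ell\to_pk$. The stated limits therefore hold for the counting process $\max\{k:T_k\le t\}$. They carry over to the mean and the median by \eqref{conc}, since $|\Xb-k|\le R_k$, and $\Xm=k$ when $R_k<1/2$.
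\end{proof}

\section{Following the process through one sweep}\label{onesweep}

We work under the hypotheses of Lemma \ref{mainlem}, and take $N$ large enough that $\delta\le1/4$.

\subsection{Controlling the types below zero and above one}

Write $S=N+A-B$, where
\begin{equation*}
A=\sum_{j\ge1}(r^j-1)X_j,\qquad B=\sum_{j<0}(1-r^j)X_j.
\end{equation*}
Define $\Lambda(t)=\int_0^tB(v)/S(v)\,dv$ and
\begin{equation*}
\zeta=\inf\big\{t:Y_0(t)<(1-\sqrt\delta)N\text{ or }\Lambda(t)\ge\sqrt\delta\big\}.
\end{equation*}

\begin{lemma}\label{zeta}
We have $P(\zeta<\infty)\le3\sqrt\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{tail}, the probability that $Y_0$ ever falls below $(1-\sqrt\delta)N$ is at most $\sqrt\delta$. The drift of $Y_0$ is at least
\begin{equation*}
\frac{N(Y_0+A)}S-Y_0=\frac{(N-Y_0)A+Y_0B}S,
\end{equation*}
which is at least $NB/(2S)$ before $\zeta$. As $Y_0(0)\ge(1-\delta)N$, we get $E\Lambda(\zeta)\le2\delta$. Markov's inequality completes the proof.
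\end{proof}

We will use nonincreasing solutions $u:[0,\infty)\to[0,\rho]$ of
\begin{equation}\label{logistic}
u'=-u(s-ru),
\end{equation}
the backward equation of a branching process with birth rate $r$ and death rate one. Negative types make the other types grow faster, and we compensate by advancing the clock by $\Lambda$.

\begin{lemma}\label{key}
For such a solution $u$, let $\bar u(t)=u(t+\Lambda(t))$ and $\Psi=(1-\bar u)^{X_1}r^{-W}$. The drift of $\Psi$ is at least
\begin{equation*}
-(1-\Psi)\frac BS-\theta\bar u\Psi-2\rho\mu Y_1.
\end{equation*}
\end{lemma}

\begin{proof}
Use Lemma \ref{product} with $q_j=1$ for $j\le0$, $q_1=1-\bar u$, and $q_j=r^{-j}$ for $j\ge2$. Since $q_j\ge r^{-j}$ for $j\ge1$, we have $D\le A$. Types $j\ge2$ contribute equally to $G$ and $D$, so
\begin{equation*}
G-D=X_1\frac{\bar u(s-r\bar u)}{1-\bar u}.
\end{equation*}
By \eqref{logistic}, the time dependence of $\bar u$ therefore adds $\Psi(1+B/S)(G-D)$ to the drift. Together with the replacement terms in \eqref{gen}, this gives
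\begin{equation*}
\Psi\bigg(D-\frac{(N+D)G}S+\Big(1+\frac BS\Big)(G-D)\bigg)=\Psi\,\frac{G(A-D)-DB}S\ge-(1-\Psi)\frac BS,
\end{equation*}
where we used \eqref{coins}. A mutation of a type $0$ individual multiplies $\Psi$ by $1-\bar u$. A mutation of an individual of positive type multiplies it by at least $r^{-2}\ge1-2\rho$. Other mutations leave it unchanged.
\end{proof}

The constant solutions $u=0$ and $u=\rho$ give $\Psi=r^{-W}$ and $\Psi=r^{-M}$. Thus the drifts of $e^{-\Lambda}h(W)$ and $e^{-\Lambda}h(M)$ are at most $2p\mu Y_1$ and $\theta p+2p\mu Y_1$, respectively. By \eqref{occ}, for every stopping time $\nu\le T_1\wedge\zeta$,
\begin{align}
e^{-\sqrt\delta}E[h(W(\nu))]&\le h(M(0))+4\delta,\label{hW}\\
e^{-\sqrt\delta}E[h(M(\nu))]&\le h(M(0))+4\delta+\theta pE[\nu].\label{hM}
\end{align}
Part 1 of Lemma \ref{mainlem} follows from \eqref{hW} and Lemma \ref{zeta}, by stopping when $h(W)$ first exceeds a given level. By passing to subsequences, it is enough to prove part 2 when $Ns\to\infty$ and when $Ns$ is bounded.

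\subsection{The distribution of $T_1$ when $Ns\to\infty$}

Here $p\sim\rho$ and $N\rho\to\infty$. Fix $x>2\eps>0$, and let
\begin{equation*}
t_0=\frac x{\theta\rho},\qquad w=\frac\eps{\theta\rho},\qquad u(v)=\frac\rho{1+e^{s(v-t_0)}}.
\end{equation*}
This function solves \eqref{logistic}. From $u(v)\le\rho e^{-s(v-t_0)}$ and $\rho-u(v)\le\rho e^{s(v-t_0)}$ we obtain
\begin{equation}\label{intu}
x-\theta\le\theta\int_0^{t_0}u(v)\,dv\le\theta\int_0^\infty u(v)\,dv\le x+\theta.
\end{equation}
Since $e^{s\ell}=1+Ns$ and $re^{-sw}=re^{-\eps r/\theta}\le\theta/\eps\to0$, we also have
\begin{equation}\label{endu}
Nu(t_0+\ell-w)\to\infty,\qquad Nu(t_0+\ell+w)\to0.
\end{equation}

To bound $T_1$ from below, let $t=t_0+\ell-2w$ and $\nu=t\wedge T_1\wedge\zeta$, and take $\Psi$ from Lemma \ref{key}. Because $\bar u\le u$, the drift of $\Psi(v)\exp(\theta\int_0^v\bar u)$ is at least $-e^{x+\theta}(B/S+2\rho\mu Y_1)$. Also $\Psi(0)\ge r^{-M(0)}\ge1-h(M(0))$. Using \eqref{occ}, we get
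\begin{equation*}
e^{x+\theta}E[\Psi(\nu)]\ge1-h(M(0))-e^{x+\theta}(\sqrt\delta+4\delta)\to1.
\end{equation*}
If $T_1\le t$ and $\zeta=\infty$, then $\nu+\Lambda(\nu)\le t_0+\ell-w$ for large $N$, and so
\begin{equation*}
\Psi(\nu)\le(1-\bar u(\nu))^{Y_1(\nu)}\le\exp\big(-Nu(t_0+\ell-w)/2\big)\to0.
\end{equation*}
As $\Psi\le1$, it follows from Lemma \ref{zeta} that
\begin{equation}\label{lower}
\liminf_{N\to\infty}P\big(\theta\rho(T_1-\ell)>x-2\eps\big)\ge e^{-x}.
\end{equation}

To bound $T_1$ from above, use the clock $U(v)=\int_0^v(1-\psi(Y_1(y)))\,dy$, and let $\hat u=u(U)$ and $\Phi=(1-\hat u)^{Y_1}$. By \eqref{bd}, the jumps of $Y_1$ contribute at most
\begin{equation*}
-\Phi\bigg(g(Y_1)\frac{\hat u(s-r\hat u)}{1-\hat u}+\mu X_0\hat u\bigg)
\end{equation*}
to the drift of $\Phi$. The time dependence of $\hat u$ cancels the first term exactly. Hence $\Phi(v)\exp(\mu\int_0^vX_0\hat u)$ is a supermartingale whose initial value is at most one. Now let $t=t_0+\ell+2w$, and consider the event
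\begin{equation*}
\mathcal E=\Big\{T_1>t,\ \zeta=\infty,\ \int_0^{T_1}\psi(Y_1(v))\,dv\le w\Big\}.
\end{equation*}
Lemma \ref{zeta} and \eqref{occ} give $P(\mathcal E)=P(T_1>t)-o(1)$. On $\mathcal E$ we have $U(t)\ge t_0+\ell+w$, so $\Phi(t)\ge1-o(1)$ by \eqref{endu}. On $\mathcal E$ we also have $X_0/N\ge1-\sqrt\delta-\psi(Y_1)$. Since $\hat u\ge u$, this yields
\begin{equation*}
\mu\int_0^tX_0\hat u\,dv\ge\mu\int_0^{t_0}X_0u\,dv\ge(1-\sqrt\delta)(x-\theta)-\eps.
\end{equation*}
Therefore,
\begin{equation}\label{upper}
\limsup_{N\to\infty}P\big(\theta\rho(T_1-\ell)>x+2\eps\big)\le e^{-x+\eps}.
\end{equation}
As $x$ and $\eps$ are arbitrary, \eqref{lower} and \eqref{upper} prove part 2 of Lemma \ref{mainlem} in this case.

\subsection{The distribution of $T_1$ when $Ns$ is bounded}

Now $Np$ is bounded and $\theta p\ell\to0$. Let $\varphi_N(x)=P(\theta pT_1\le x)$. For fixed $x>0$, put $t=x/(\theta p)$ and $\nu=t\wedge T_1\wedge\zeta$. By Lemma \ref{zeta},
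\begin{equation*}
\theta pE[\nu]=\int_0^x(1-\varphi_N(y))\,dy+o(1).
\end{equation*}
Since $h(M(T_1))\ge h(Y_1(T_1))\ge1-\delta$, equation \eqref{hM} implies that $\varphi_N(x)\le\theta pE[\nu]+o(1)$.

For the reverse inequality, \eqref{bd} shows that before $\zeta$, the drift of $h(Y_1)$ is at least
\begin{equation*}
\mu X_0pr^{-Y_1}\ge\theta p\Big(\frac{X_0}N-\rho Y_1\Big)\ge\theta p\Big(1-\sqrt\delta-(1+N\rho)\frac{Y_1}N\Big).
\end{equation*}
Using \eqref{occ}, and then $h(Y_1)\le1\wedge pY_1$, we obtain
\begin{equation*}
\theta pE[\nu]-o(1)\le E[h(Y_1(\nu))]\le\varphi_N(x)+3\sqrt\delta+e_N(x),\qquad e_N(x)=pE\big[Y_1(t)\one_{\{t<T_1\}}\big].
\end{equation*}
By \eqref{occ} again, $\int_0^\infty e_N(x)\,dx\le2Np\delta\to0$. Every subsequence therefore has a further subsequence along which $e_N\to0$ almost everywhere and, by Helly's theorem, $\varphi_N$ converges pointwise to a nondecreasing function $\varphi$. We have shown that $\varphi(x)=\int_0^x(1-\varphi(y))\,dy$ for almost every $x$. Hence $\varphi(x)=1-e^{-x}$, and the proof of Lemma \ref{mainlem} is complete. \qed

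\section{Following the process between two sweeps}\label{between}

In this section we assume the hypotheses of Theorem \ref{widthth}. Then $\theta\to0$, $p\sim s$, $\theta p\ell\to0$, and $\mu\ll s$. We take $N$ large enough that $r\le2$ and $1/s\le b$. Because $h(1/s)\ge1/2$, and $Y_{k+2}\le W_i$ for $i\le k$, equation \eqref{Wk} shows that with high probability,
\begin{equation}\label{few}
Y_{k+2}(t)\le1/s\quad\text{for all }t\le T_{k+1}.
\end{equation}

\begin{lemma}\label{fix}
For each $k$, with high probability $\tau_k\le T_k\le\tau_k+4\ell$ and $Y_k(t)=N$ for all $t\ge\tau_k+4\ell$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$. By \eqref{few}, with high probability $X_k(T_k)\ge(1-\delta)N-1/s>b$, and so $\tau_k\le T_k$. Restart the process at $\tau_k$, and let $\nu$ be the first time that $Y_k\le b/2$. Lemma \ref{tail} gives $P(\nu<\infty)\le r^{-b/2}\to0$. Let $f(y)=(N-y)/y$. When $Y_k=y>b/2$ and $N$ is large, \eqref{bd} bounds the drift of $f(Y_k)$ above by
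\begin{equation*}
-\frac{N(N-y)}{N+sy}\cdot\frac{sy-2-s}{y^2-1}\le-\frac{2s}3f(y).
\end{equation*}
Consequently,
\begin{equation*}
E\big[(N-Y_k(3\ell))\one_{\{\nu>3\ell\}}\big]\le N\cdot\frac Nb\,e^{-2s\ell}\le\frac1{bs^2}\ll\frac1s.
\end{equation*}
By part 1 of Lemma \ref{tail}, with high probability $N-Y_k\le1/s$ from time $3\ell$ on. By part 2, the expected total time during which $1\le N-Y_k\le1/s$ is at most $(1+r)/s\ll\ell$. Thus $Y_k$ is absorbed at $N$ by time $4\ell$ with high probability.
\end{proof}

\begin{lemma}\label{top}
If $\mu^{1-2^{-\Delta}}\ll\sqrt{s/b}$, then with high probability no individual of type $k+\Delta+1$ appears before $\tau_{k+1}$.
\end{lemma}

\begin{proof}
Let $m=k+\Delta+1$, and choose a constant $C$ such that $(1+1/N)r^m\le1+Cs$ for large $N$. Set $u_j=0$ for $j\le k+1$, and
\begin{equation*}
u_m=1,\qquad u_j=Cs+\sqrt{\mu u_{j+1}}\quad\text{for }k+2\le j<m.
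\end{equation*}
Then $u_j\to0$ for $j<m$. Since $\mu\ll s$, induction gives $u_{k+2}=O(s+\mu^{1-2^{1-\Delta}})$.

Define $\Psi$ and $D$ as in Lemma \ref{product}. Formula \eqref{gen}, with sums over $j<m$, is valid until type $m$ appears, at which time $\Psi$ jumps to zero. Let $\nu$ be the first time that type $m$ appears, or $D>1$, or $Y_{k+1}>2b$. Because $S\ge N$, the drift of $\Psi$ before $\nu$ is at least
\begin{equation*}
\Psi\sum_{j=k+2}^{m-1}\frac{X_j}{q_j}\big(u_j-(1+Cs)u_jq_j-\mu u_{j+1}\big)-\mu u_{k+2}X_{k+1}.
\end{equation*}
Each expression in parentheses is at least $u_j(u_j-Cs)-\mu u_{j+1}\ge0$. Part 2 of Lemma \ref{tail}, together with $2b\le N/2$, now gives
\begin{equation*}
E[1-\Psi(\nu)]\le\mu u_{k+2}\,E\int_0^\nu Y_{k+1}(t)\,dt\le\frac{6b\mu u_{k+2}}s=O\Big(\theta+\frac{b\mu^{2-2^{1-\Delta}}}s\Big)\to0.
\end{equation*}
If type $m$ is present or $D>1$, then $1-\Psi\ge1/2$ by \eqref{coins}. So with high probability $Y_{k+1}(\nu)>2b$. On the other hand, \eqref{few} and Lemma \ref{fix} show that with high probability $Y_{k+1}\le b+1/s\le2b$ before $\tau_{k+1}$. Hence $\nu\ge\tau_{k+1}$ with high probability.
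\end{proof}

For the opposite bound we quote part 3 of Theorem 2 in \cite{s08}, which is a case of Theorem 2 in \cite{dss09}. Consider the neutral model $s=0$, started with no mutations, and let $\sigma_\Delta$ be the time at which type $\Delta+1$ first appears. If $\Delta\ge1$, $N\mu\to0$, and $N\mu^{1-2^{-\Delta}}\to\infty$, then
\begin{equation}\label{neutral}
N\mu^{2-2^{-\Delta}}\sigma_\Delta\Rightarrow\xi_1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{widthth}]
Equation \eqref{est} follows from \eqref{times} and Lemma \ref{fix}. With high probability, throughout $I_k$ we have $Y_k=N$, $X_{k+1}\le b$, and $Y_{k+2}\le b$, which gives \eqref{fast}. Lemmas \ref{fix} and \ref{top} give the first case of \eqref{width}.

Suppose $\mu^{1-2^{-\Delta}}\gg s$. At time $\tau_k+4\ell$, when all types are at least $k$ with high probability, start a neutral population consisting of type $k$ individuals. Keep both populations ranked by increasing type, and let deaths and mutations occur at the same ranks in both. The rank of a parent chosen according to fitness is stochastically larger than a uniform rank. We can therefore couple the choices of parents so that our population always dominates the neutral one rank by rank. By \eqref{neutral}, a type above $k+\Delta$ is present within a time of order $1/(\theta\mu^{1-2^{-\Delta}})\ll1/(\theta s)$. Since $\theta s$ times the length of $I_k$ converges in distribution to $\xi_1$, the second case of \eqref{width} follows.
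\end{proof}

\section{Ruling out a Poisson limit for faster mutation rates}\label{necessity}

Theorem \ref{renewal} will settle Theorem \ref{mainth} when $\theta\to0$. Until the final subsection, we assume instead that $\theta\ge c_0$ for some constant $c_0>0$. This covers many regimes, and we treat them together by the following argument. If the first sweep occurred at an exponential time of mean $a$, it would occur by time $\eps a$ with probability about $\eps$. A single mutant would then have probability at least of order $1/(\theta a)$ of causing a sweep within time $\eps a$. However, with probability bounded away from zero, the population gathers of order $\theta a$ mutants before the sweep. The sweep would then be too likely to fall in a prescribed interval of length $O(\eps a)$.

\subsection{Three estimates}

In this section all types are nonnegative, so $S=N+A$. Write $Y=Y_1$, and let
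\begin{gather*}
\Gamma(t)=\int_0^t\frac{A(v)}{S(v)}\,dv,\qquad F(t)=\Xb(t)\log r,\qquad\chi(t)=\one_{\{Y(t)>N/2\}},\\
\sigma=\inf\{t:Y(t)>N/2\},\qquad\sigma'=\inf\{t:Y(t)>3N/4\}.
\end{gather*}
By part 1 of Lemma \ref{tail}, for any initial state,
\begin{equation}\label{half}
P(\sigma'\le t)\le2P(\chi(t)=1).
\end{equation}

\begin{lemma}\label{three}
The following hold. In parts 1 and 2, the initial state is arbitrary.
\begin{enumerate}
\item If $m\ge2$ and $t>0$, then $E[e^{-2Y(t)/m}\one_{\{\sigma'>t\}}]\le(1+\theta t/(c_0m))^{-c_0/4}$.
\item If $\mu\le1$ and $t\ge1$, then $P(\Gamma(t\wedge\sigma')\ge8)\le e^{-N/(8t)}$.
\item If $t$ exceeds a certain absolute constant and $\mu t\le1/25$, then
\begin{equation*}
P\big(\sigma\le t,\ tF(\sigma)<1/5\big)\le e^{-N/(10t)}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $u(v)=1/(m+t-v)$, so that $u'=u^2$. By \eqref{bd} and $g(y)\le y$, the drift of $(1-u)^Y$ is at most
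\begin{equation*}
(1-u)^Y\bigg(g(Y)\Big(\frac u{1-u}-ru\Big)-\mu X_0u-\frac{Yu^2}{1-u}\bigg)\le-\mu X_0u(1-u)^Y.
\end{equation*}
Before $\sigma'$ we have $\mu X_0\ge\theta/4$. Hence $E[(1-1/m)^{Y(t)}\one_{\{\sigma'>t\}}]\le(1+t/m)^{-\theta/4}$. Now use $1-1/m\ge e^{-2/m}$ and Bernoulli's inequality.

For part 2, note that $Y$ has drift $X_0(A/S+\mu)$ and makes jumps of size one at total rate at most $2N$. Let $\lambda=1/(4t)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the process
\begin{equation*}
\exp\big(-\lambda(Y(v)-Y(0))+\lambda N\Gamma(v)/4-2N\lambda^2v\big)
\end{equation*}
is a supermartingale up to $\sigma'$. On the event in question, the exponent at time $t\wedge\sigma'$ is at least $\lambda N-2N\lambda^2t=N/(8t)$.

For part 3, let $\lambda=1/t$ and $\Psi=e^{\lambda Y-NF/2}$, which corresponds to $q_0=1$ and $q_j=e^\lambda r^{-j/2}$ for $j\ge1$. With $Z=\sum_{j\ge1}r^{j/2}X_j$, the product of the two sums in \eqref{repl} is
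\begin{equation*}
(X_0+e^{-\lambda}Z)(X_0+e^\lambda Z)\le(X_0+Z)^2\cosh^2(\lambda/2)\le NS\cosh^2(\lambda/2),
\end{equation*}
by the Cauchy--Schwarz inequality. A mutation multiplies $\Psi$ by at most $e^\lambda$. Thus, for large $t$, the drift of $\Psi$ is at most
\begin{equation*}
\Psi\big(N\sinh^2(\lambda/2)+N\mu(e^\lambda-1)\big)\le\frac{3N}{10t^2}\Psi.
\end{equation*}
Therefore $E[\Psi(\sigma\wedge t)]\le e^{3N/(10t)}$, while $\Psi(\sigma)\ge e^{4N/(10t)}$ on the event in question.
\end{proof}

\subsection{The median}

\begin{proposition}\label{median}
If $\theta\ge c_0$, there is no positive sequence $a=a_N$ for which $(\chi(ax),x\ge0)$ converges in finite-dimensional distributions to $(\one_{\{\xi_1\le x\}},x\ge0)$.
\end{proposition}

\begin{proof}
Suppose that such a sequence exists.

\medskip\noindent\emph{Step 1: the time scale.}
The drift of $X_0$ is at most $-\mu X_0$, so $P(\chi(a)=0)\le2e^{-\mu a}$. This forces $\mu a\le2$ for large $N$. Each initial individual independently avoids both death and mutation until time $xa$ with probability $e^{-(1+\mu)xa}$. If $(1+\mu)a$ were bounded along a subsequence, the law of large numbers would give $P(\chi(xa)=1)\to0$ along it for small $x>0$. Hence $a\to\infty$ and $\mu\to0$.

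Fix a small $\eps>0$, and let $t=\eps a$. For large $N$,
\begin{equation}\label{scale}
\mu t\le2\eps\le\frac1{25},\qquad\frac Nt\ge\frac{c_0}{2\eps}\ge1.
\end{equation}
Below, the positive constants $c_1,c_2,c_3,\alpha$ depend only on $c_0$. Inequalities are asserted for all sufficiently small $\eps$, and for $N$ sufficiently large depending on $\eps$.

Choose an integer $n=n_N$ so large that with high probability fewer than $n/2$ mutations occur in a given time interval of length $a$. Let $\kappa$ be the first time that type $n$ is present. Set $u_0=0$, and let $u_1,\dots,u_n$ solve
\begin{equation}\label{system}
u_j'=r^ju_j(1-u_j)-u_j+\mu(u_{j+1}-u_j),\qquad u_j(0)=1-r^{-jt/N},
\end{equation}
with the convention $u_{n+1}=u_n$. These are the backward equations of a multitype branching process. The solution stays in $(0,1)^n$, because on the closed cube $u_j'\ge-(1+\mu)u_j$, and $u_j'\le-1$ if $u_j=1$. The differences $w_j=u_{j+1}-u_j$ satisfy $w_n=0$ and, for $1\le j<n$,
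\begin{equation*}
w_j'=\big(r^j(1-u_j-u_{j+1})-1-\mu\big)w_j+\mu w_{j+1}+sr^ju_{j+1}(1-u_{j+1}).
\end{equation*}
By downward induction on $j$, they remain nonnegative. Also, $u_j'(0)\ge0$ because $t\le N$, and $u_j''=(r^j(1-2u_j)-1-\mu)u_j'+\mu u_{j+1}'$. The same induction shows that each $u_j$ is nondecreasing in time. Finally, note that before $\kappa$,
\begin{equation}\label{terminal}
\prod_j(1-u_j(0))^{X_j}=e^{-tF}.
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound on $u_1(t)$.}
For $v\le t\wedge\kappa$, let $\Psi(v)=\prod_j(1-u_j(t-v))^{X_j(v)}$. By \eqref{gen} and \eqref{system}, the drift of $\Psi$ is
\begin{equation*}
\Psi\Big(\frac{G(A-D)}S-\mu X_0u_1(t-v)\Big).
\end{equation*}
Since $G\le A+H$ and $S\ge N$, it follows from \eqref{coins} that the drift of $1-\Psi$ is at most $(1-\Psi)(A/S+2/N)+\theta u_1(t)$. Hence, for $\nu=\sigma\wedge t\wedge\kappa$,
\begin{equation*}
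E\big[(1-\Psi(\nu))e^{-\Gamma(\nu)-2\nu/N}\big]\le\theta tu_1(t).
\end{equation*}
Suppose that $\sigma\le t<\kappa$, $\Gamma(\sigma)<8$, and $tF(\sigma)\ge1/5$. Then $\Psi(\nu)\le e^{-1/5}$ by \eqref{terminal} and monotonicity in time. As $P(\sigma\le t)\ge P(\chi(t)=1)\to1-e^{-\eps}$, parts 2 and 3 of Lemma \ref{three} give
\begin{equation*}
\theta tu_1(t)\ge(1-e^{-1/5})e^{-10}\big(1-e^{-\eps}-2e^{-c_0/(20\eps)}-o(1)\big).
\end{equation*}
The last factor is at least $\eps/2$. Therefore,
\begin{equation}\label{u1}
u_1(t)\ge\frac{c_1}{\theta a}.
\end{equation}

\medskip\noindent\emph{Step 3: mutants accumulate before the sweep.}
Define $\gamma$ by $e^{-\gamma}=(1+1/c_0)^{-c_0/4}$, and let $\alpha=(1-e^{-\gamma/2})/4$ and $c_2=\gamma\alpha/4$. Part 1 of Lemma \ref{three}, at time $\alpha a$ and with $m=\theta\alpha a$, gives
\begin{equation*}
P\big(Y(\alpha a)<c_2\theta a,\ \sigma'>\alpha a\big)\le e^{-\gamma/2}=1-4\alpha.
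\end{equation*}
Let $\mathcal G$ be the set of states in which $c_2\theta a\le Y\le N/2$ and all types are less than $n/2$. We have $P(\chi(\alpha a)=1)\to1-e^{-\alpha}<\alpha$. In view of \eqref{half}, the state at time $\alpha a$ lies in $\mathcal G$ with probability at least $\alpha$.

\medskip\noindent\emph{Step 4: these mutants cause an early sweep.}
Start the process from any state in $\mathcal G$. Let $U(v)=v-\Gamma(v)$, so that $U'=N/S$. Now let $\nu$ be the first time that $U=t$ or $\Gamma=8$. Then $\nu\le t+8\le a$, and $P(\kappa\le\nu)\to0$ uniformly over $\mathcal G$. For $v\le\nu\wedge\kappa$, define
\begin{equation*}
\tilde u_j(v)=e^{\Gamma(v)-8}u_j(t-U(v)),\qquad\tilde\Psi(v)=\prod_j(1-\tilde u_j(v))^{X_j(v)}.
\end{equation*}
Using \eqref{system}, then $\tilde u_j\le u_j(t-U)$, $\tilde u_j\le\tilde u_{j+1}$ and $N\le S$, we get for $j\ge1$
\begin{align*}
\tilde u_j'&=\frac AS\tilde u_j-\frac NS\Big(r^j\tilde u_j\big(1-u_j(t-U)\big)-\tilde u_j+\mu(\tilde u_{j+1}-\tilde u_j)\Big)\\
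&\ge\tilde u_j-\frac NSr^j\tilde u_j(1-\tilde u_j)-\mu(\tilde u_{j+1}-\tilde u_j).
\end{align*}
The resulting inequality is trivially true for $j=0$. Combining it with \eqref{gen}, where $D$ and $G$ are now formed from the $\tilde u_j$, shows that the drift of $\tilde\Psi$ is at most $-\tilde\Psi DG/S\le0$. By \eqref{u1},
\begin{equation*}
\tilde\Psi(0)\le\exp\big(-e^{-8}u_1(t)Y(0)\big)\le e^{-2c_3},\qquad c_3=e^{-8}c_1c_2/2.
\end{equation*}
If $\Gamma(\nu)<8$ and $\nu<\kappa$, then $U(\nu)=t$, and \eqref{terminal} gives $\tilde\Psi(\nu)\ge e^{-tF(\nu)}$. Hence
\begin{equation*}
P\big(\Gamma(\nu)<8,\ tF(\nu)<c_3\big)\le e^{-c_3}+o(1).
\end{equation*}

Suppose that $tF(\nu)\ge c_3$. By \eqref{exact}, the process $e^{-NF}$ is a supermartingale, so $F$ stays above $c_3/(2t)$ after $\nu$, except with conditional probability $e^{-c_3N/(2t)}$. Jensen's inequality gives $S/N\ge e^F$. Thus $A/S\ge1-e^{-F}\ge c_3/(4t)$ whenever $F\ge c_3/(2t)$, and $\Gamma$ gains $8$ within a further time $32t/c_3$. Put $t'=(2+32/c_3)t$. Part 2 of Lemma~\ref{three} now yields
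\begin{equation*}
P(\sigma'\le t')\ge P(\Gamma(t')\ge8)-e^{-N/(8t')}\ge1-e^{-c_3}-e^{-c_3N/(2t)}-e^{-N/(8t')}-o(1).
\end{equation*}
By \eqref{scale}, this is at least $(1-e^{-c_3})/2$. So $P(\chi(t')=1)\ge(1-e^{-c_3})/4$ by \eqref{half}, uniformly over $\mathcal G$.

Return to the original initial state. Steps 3 and 4 and the Markov property give
\begin{equation*}
P\big(\chi(\alpha a)=0,\ \chi(\alpha a+t')=1\big)\ge\alpha(1-e^{-c_3})/4.
\end{equation*}
By assumption, the left-hand side converges to a limit that is at most $(2+32/c_3)\eps$. For small $\eps$, this is a contradiction.
\end{proof}

\subsection{The mean}

The mean could in principle be moved by a few individuals with very many mutations. We show that this cannot produce a Poisson limit either.

\begin{proposition}\label{mean}
If $\theta\ge c_0$, there is no positive sequence $a=a_N$ for which $(\Xb(ax),x\ge0)$ converges in finite-dimensional distributions to a Poisson process of rate one.
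\end{proposition}

\begin{proof}
Suppose that such a sequence exists. If $\chi=1$, then $\Xb>1/2$. We will therefore contradict Proposition \ref{median} if we show that for each $x>0$,
\begin{equation}\label{goal}
P\big(\chi(xa)=0,\ \Xb(xa)>1/2\big)\to0.
\end{equation}

Let $\eps\in(0,1)$. By \eqref{half} and $Y\le N\Xb$, the event $\{\sigma'>a/6,\ Y(a/6)\le\eps N\}$ has probability at least $1-3(1-e^{-1/6})-o(1)\ge1/2$. Part 1 of Lemma \ref{three} with $m=\eps N$ gives $e^{-2}/2\le(1+\mu a/(6c_0\eps))^{-c_0/4}$ for large $N$. As $\eps$ is arbitrary, $\mu a\to0$. The total number of mutations up to time $xa$, and hence the largest type seen by then, is therefore $o(N)$ in probability.

Fix $\beta\in(0,1)$, and let $J$ be the least positive integer such that
\begin{equation}\label{J}
J\ge\frac\beta a\qquad\text{and}\qquad r^J-1\ge\frac J{\beta a}.
\end{equation}
We claim that $L=N^{-1}\sum_{j<J}jX_j$ satisfies
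\begin{equation}\label{low}
\sup_{v\le xa}E[L(v)]\le\beta x+o(1).
\end{equation}
Indeed, the drift of $\sum_{j<\beta/a}jX_j$ is at most $N\beta/a+N\mu$, so these types contribute at most $\beta x+\mu xa$. Every other $j<J$ satisfies $r^j-1<j/(\beta a)$. The drift of $X_j$ is at most $(r^j-1)X_j+\mu X_{j-1}$, so by induction $E[X_j(v)]\le Ne^{(r^j-1)v}(\mu v)^j/j!$ for all $j$. The remaining types thus contribute at most $\sum_{j\ge1}j(e^{x/\beta}\mu xa)^j/j!\to0$, which proves \eqref{low}.

It follows that $Ns\to\infty$. Otherwise, along a subsequence with $Ns\le C$, we would have $sa\le C\mu a/c_0\to0$ and $r^j-1\le e^Csj$ for $j\le N$. Then $J>N$ for large $N$, and $\Xb(a)=L(a)$ with high probability. Taking $\beta=1/4$ in \eqref{low} would give $1-e^{-1}=\lim P(\Xb(a)>1/2)\le1/2$, which is false.

We next show that types $j\ge J$ keep the mean moving as long as type $0$ is common. Let $Q=\sum_jj(r^j-1)X_j$. Splitting the types at $J/2$ gives $S\le Nr^{J/2}+2Q/J$. By \eqref{J}, we have $r^J-1\ge a^{-1}\vee a^{-2}$, and so $r^{J/2}/(r^J-1)\le2a$. If $\Xb\ge1/2$ and $L\le1/4$, then $Q\ge(r^J-1)N/4$, and consequently
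\begin{equation}\label{QS}
\frac SQ\le8a+\frac2J\le\frac{10a}\beta.
\end{equation}
Fix $\lambda>0$ and let $z=e^{-\lambda/N}$. Since $Ns\to\infty$, we have $z\ge r^{-1/2}$ for large $N$. Mutations decrease $e^{-\lambda\Xb}$, so by \eqref{repl} its drift is at most
\begin{equation*}
-e^{-\lambda\Xb}\sum_{i<j}\frac{X_iX_j}Sr^i(1-z^{j-i})(r^{j-i}-z^{i-j}),
\end{equation*}
and every summand is nonnegative. We have $r^j-z^{-j}\ge(r^j-1)/2$, and $1-z^j\ge\lambda j/(2N)$ for $j\le N/\lambda$. Let $V=Q/S$ when $X_0\ge N/4$ and all types are at most $N/\lambda$, and let $V=0$ otherwise. Keeping the terms with $i=0$, we see that
\begin{equation}\label{last}
\exp\Big(-\lambda\Xb(t)+\frac\lambda{16}\int_0^tV(v)\,dv\Big)\text{ is a supermartingale}.
\end{equation}

Fix $y\in(0,x)$, now let $\eps=\beta(x-y)/640$, and consider the event
\begin{equation*}
\mathcal E=\big\{\chi(xa)=0,\ \Xb(ya)>3/4,\ \Xb(xa)-\Xb(ya)<\eps\big\}.
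\end{equation*}
By \eqref{exact} and part 1 of Lemma \ref{tail}, on $\mathcal E$ we have $\Xb\ge1/2$ and $X_0\ge N/4$ throughout $[ya,xa]$, apart from an event of probability at most $2r^{-N/4}\to0$. With high probability, all types are at most $N/\lambda$ during this interval. By \eqref{low} and Markov's inequality, $L\le1/4$ on at least half of the interval, except with probability $8\beta x+o(1)$. When all of these statements hold, \eqref{QS} gives $\int_{ya}^{xa}V(v)\,dv\ge32\eps$, so the process in \eqref{last} grows by a factor of at least $e^{\lambda\eps}$. Hence $P(\mathcal E)\le8\beta x+e^{-\lambda\eps}+o(1)$.

The limiting Poisson process jumps in $(y,x]$ with probability at most $x-y$. The upper limit of the probability in \eqref{goal} is therefore at most $x-y+8\beta x+e^{-\lambda\eps}$. Letting $\lambda\to\infty$, then $\beta\to0$, and then $y\to x$ proves \eqref{goal}.
\end{proof}

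\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
If \eqref{cond} holds, then Corollary \ref{cor} with $\lambda=0$ gives statements 2 and 3, and its proof applies to any $a\sim1/(\theta p)$.

Conversely, suppose that $\Xi$ is either $\Xb$ or $\Xm$, and that $(\Xi(ax),x\ge0)$ converges to a Poisson process of rate one. Note that $\chi=\one_{\{\Xm\ge1\}}$. Propositions \ref{median} and \ref{mean}, applied along subsequences, show that $\theta\to0$. By part 1 of Lemma \ref{tail}, with high probability $Y_1>N/2$ at all times after $T_1$. Together with \eqref{conc} for $k=0$ and \eqref{times}, this shows that for every $x>0$,
\begin{equation*}
P\big(\Xi(xa)\le1/2\big)=P(T_1>xa)+o(1)=\exp\big(-\theta p(xa-\ell)^+\big)+o(1).
\end{equation*}
The left-hand side tends to $e^{-x}$, so $\theta p(xa-\ell)\to x$. Taking $x=1$ and $x=2$ gives $\theta pa\to1$ and $\theta p\ell\to0$. This proves \eqref{cond} and identifies the time scale.
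\end{proof}

\end{document}
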